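\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide,parskip,booktabs}
\usepackage{tikz}
\usetikzlibrary{decorations.pathreplacing}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\HP}{\mathbb{HP}}

\newcounter{pg}[section]
\renewcommand{\thepg}{\thesection.\arabic{pg}}
\newcommand{\pg}[1][]{\par\medskip\refstepcounter{pg}%
  \noindent\textbf{\thepg\ \ #1}\ \ignorespaces}

\title{Elementary methods for stable octic double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Evans, Simonetti and Urz\'ua classified the normal KSBA-stable
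  limits of octic double planes (\(K^2=2\), \(p_g=3\)). We give a
  short proof of their theorem using linear systems on a single
  ruled surface. The proof needs no prior knowledge of the
  degenerations of \(\PP^2\) or of smoothable singularities, and it
  involves neither Markov numbers nor tropical geometry.
\end{abstract}

\section{Introduction}

\pg An {\em octic double plane} is a double cover of \(\PP^2\) whose
branch curve has degree \(8\). The smooth ones are the first surfaces
on the Noether line \cite{Horikawa}, which makes them a natural test
case for the compactified moduli spaces of Koll\'ar, Shepherd-Barron
and Alexeev \cite{KSB,Alexeev}. Anthes \cite{Anthes} described their
Gorenstein stable limits, and Evans, Simonetti and Urz\'ua \cite{ESU}
found all the normal ones.

\pg A normal limit is a double cover of a degeneration \(Y\) of
\(\PP^2\). The method of \cite{ESU} is to start from the infinite list
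of such degenerations and discard all but four. Here we construct
\(Y\) directly. The class of a line has a limit \(L\) on \(Y\), and by
semicontinuity \(L\), \(2L\), \(3L\) and \(5L\) have at least \(3\),
\(6\), \(10\) and \(21\) independent sections. Together with log
canonicity, these four numbers are enough to write down the equation
of \(Y\).

\pg The ground field is \(\CC\). As in \cite{ESU}, put
\[\HP(5)=\{x_1x_4+x_2^{13}+x_3^2=0\}\subset\PP(1,2,13,25).\]
The result to be proved is the main theorem of that paper.

\pg[Theorem.]\label{thm:main} {\em Suppose that a normal KSBA-stable
  surface \(X\) can be \(\QQ\)-Gorenstein smoothed to a smooth octic
  double plane. Then \(X\) is a double cover of a surface \(Y\),
  branched along a curve \(B\), as in one row of the following table.}
\begin{center}
  \begin{tabular}{llcl}
    \toprule
    & \(Y\) & weighted degree of \(B\) &
      non-Gorenstein points of \(X\)\\
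    \midrule
    1. & \(\PP^2\) & \(8\) & none\\
    2. & \(\PP(1,1,4)\) & \(16\) & either I or II\\
    3. & \(\PP(1,4,25)\) & \(80\) &
         \(\frac1{50}(1,29)\), and either I or II\\
    4. & \(\HP(5)\) & \(40\) & \(\frac1{50}(1,29)\)\\
    \bottomrule
  \end{tabular}
\end{center}
{\em The two baskets are:
  \begin{itemize}
  \item[I.] A pair of points of type \(\frac14(1,1)\).
  \item[II.] One point with minimal resolution as in Figure
    \ref{fig:graph}, where (a) both, (b) exactly one, or (c) neither
    of \(t_1,t_2\) is zero. It is the quotient by \(\ZZ/2\) of a
    simple elliptic singularity in case (a), and of a cusp in cases
    (b) and (c).
  \end{itemize}
  The other singularities of \(X\) are Gorenstein double points, which
  lie over the singularities of \(B\) in the smooth locus of \(Y\).}

These log canonical double points are the ones tabulated by Anthes
\cite{Anthes}.

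\begin{figure}[htb]
  \centering
  \begin{tikzpicture}
    \foreach \x/\n in {-3/a,-1/c,1/e,3/g}
      {\node (\n) at (\x,0) {\(\bullet\)};}
    \node (b) at (-2,0) {\(\cdots\)};
    \node (f) at (2,0) {\(\cdots\)};
    \node (d) at (0,0) {\(\circ\)};
    \node at (0,0.4) {\footnotesize \(-4\)};
    \draw (a) -- (b) -- (c) -- (d) -- (e) -- (f) -- (g);
    \foreach \y in {-0.7,0.7}{
      \node (l) at (-3.8,\y) {\(\bullet\)}; \draw (a) -- (l);
      \node (r) at (3.8,\y) {\(\bullet\)}; \draw (g) -- (r);}
    \draw[decorate,decoration={brace,amplitude=5pt,mirror}]
      (-3,-0.4) -- (-1,-0.4) node[midway,yshift=-1.1em] {\(t_1\)};
    \draw[decorate,decoration={brace,amplitude=5pt,mirror}]
      (1,-0.4) -- (3,-0.4) node[midway,yshift=-1.1em] {\(t_2\)};
  \end{tikzpicture}
  \caption{Basket II. All curves are smooth and rational, and each
    \(\bullet\) has square \(-2\). When \(t_i=0\), the two leaves on
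    that side meet the \(-4\)-curve.}
  \label{fig:graph}
\end{figure}

\pg[Remark.] The proof in \cite{ESU} begins with the work of
B\u{a}descu \cite{Badescu}, Manetti \cite{Manetti} and Hacking and
Prokhorov \cite{HP} on degenerations of \(\PP^2\). It then uses theta
functions and an induction over the Markov tree to reach a finite
list, which is treated case by case. Akaike, Enokizono, Hattori and
Koto \cite{AEHK} recover the singularities within their classification
for all Horikawa surfaces, by means of a log Noether inequality and
the combinatorics of extended T-chains; see also Monreal, Negrete and
Urz\'ua \cite{MNU}. A third way to the four surfaces \(Y\) is to
combine Hacking's results on plane curves {\cite[Theorems 4.5 and
  7.1]{Hacking}}, which make \(Y\) log terminal of index at most
\(8\), with \cite{HP}. This is quick to state, but it again rests on
the classification of T-singularities and of all log terminal
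degenerations of \(\PP^2\). We use none of the results mentioned in
this remark.

\pg[Remark.] Several ideas below are borrowed. The passage to the
quotient \(Y\) is the first step of \cite{ESU}. Playing the relation
\(8K_Y+3B\sim0\) against log canonicity is Hacking's idea, and
\ref{pg:index5} is a special case of the computation behind his index
bound. A ruling with just one horizontal exceptional curve is central
to \cite{Badescu,Manetti}. We obtain ours from the moving part of
\(|L|\), in the way that canonical systems are studied in
\cite{Horikawa,AEHK}. The new step is the use of \(|2L|\) and \(|5L|\)
in Section \ref{sct:two_cases} to replace the classification theory.

\pg[Overview.] Section \ref{sct:background} lists the standard facts
that we quote. Section \ref{sct:strategy} extracts from the smoothing
the few properties of \((Y,B)\) that we need. Section \ref{sct:ruling}
finds a ruling on the minimal resolution of \(Y\), and Section
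\ref{sct:two_cases} shows that its fibres have degree \(1/2\) or
\(2/5\). In Section \ref{sct:classification} we read off the equation
of \(Y\) and the singularities of \(X\). Section \ref{sct:conclusion}
comments on the hypotheses.

\section{Background}\label{sct:background}

\pg[Stable surfaces and covers.]\label{pg:covers} A normal projective
surface is KSBA-stable when it is log canonical (lc) with ample
canonical class. We quote two facts.
\begin{itemize}
\item[(1)] In a one-parameter \(\QQ\)-Gorenstein family of stable
  surfaces, a fibrewise involution defined away from the central fibre
  extends over it, possibly after a finite base change. This is a
  consequence of the uniqueness of stable limits {\cite[Proposition
    2.6]{FPRR}}.
\item[(2)] If \(f\colon V'\to V\) is a finite surjection of normal
  surfaces and \(K_{V'}+D'=f^*(K_V+D)\), then \((V',D')\) is lc if and
  only if \((V,D)\) is lc {\cite[Proposition 5.20]{KM}}.
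\end{itemize}

\pg[Minimal resolutions.]\label{pg:minres} Let \(\pi\colon S\to Y\) be
the minimal resolution of an lc surface. The word {\em exceptional}
will refer to \(\pi\). Every exceptional curve \(P\) has
\(K_S\cdot P\geq0\), and
\[\pi^*K_Y=K_S+\Delta,\qquad\Delta=\sum\delta_PP,\qquad
  0\leq\delta_P\leq1,\]
where the sum is over exceptional curves {\cite[Section 4.1]{KM}}. Let
\(\nu_P=(\Delta-\delta_PP)\cdot P\) be the total coefficient of the
neighbours of \(P\). If \(P\) is exceptional, smooth and rational,
then \((K_S+\Delta)\cdot P=0\) and \(P^2\leq-2\) give
\begin{equation}\label{eq:neighbours}
  \nu_P=2+(1-\delta_P)P^2\leq2\delta_P.
\end{equation}

\pg[Section rings.]\label{pg:rings} Let \(A\) be an ample
\(\QQ\)-Cartier Weil divisor on a normal projective surface \(Y\).
Then \(R=\bigoplus_{m\geq0}H^0(Y,mA)\) is a finitely generated normal
domain with \(\operatorname{Proj}R=Y\) \cite{Demazure}. Three sections
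of degrees \(1,a,b\) whose divisors have no common point form a system
of parameters, so they generate a polynomial ring \(Q\) over which
\(R\) is finite. The Hilbert functions of \(R\) and \(Q\) grow like
\(A^2m^2/2\) and \(m^2/(2ab)\), so \(R\) has rank \(abA^2\) over
\(Q\).

\section{Strategy}\label{sct:strategy}

\pg[Definition.]\label{dfn:pair} An {\em octic pair} is a normal
projective surface \(Y\) with an effective Weil divisor \(B\), for
which there is an ample \(\QQ\)-Cartier Weil divisor \(L\) such that:
\begin{itemize}
\item[(1)] \(L^2=1\), \(K_Y\sim-3L\) and \(B\sim8L\);
\item[(2)] \(h^0(mL)\geq\binom{m+2}{2}\) for \(1\leq m\leq5\);
\item[(3)] \((Y,\frac12B)\) is lc.
\end{itemize}

\pg[Lemma.]\label{lma:quotient} {\em For \(X\) as in Theorem
  \ref{thm:main} there is an octic pair \((Y,B)\), with \(B=\{g=0\}\)
  reduced, such that \(X\) is the double cover
  \(\operatorname{Spec}_Y(\OO\oplus\OO(-4L))\) given by \(w^2=g\).}
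\begin{proof}
  Let \(\XX\to T\) be the smoothing. On a general fibre the double
  cover of \(\PP^2\) is the canonical map, so the covering involutions
  fit together, and by \ref{pg:covers}(1) we may assume that they
  extend to \(\XX\). Let \(f\colon\XX\to\YY\) be the quotient and
  \(f_*\OO_\XX=\OO_\YY\oplus\OO_\YY(-\mathcal W)\) the decomposition
  into eigensheaves. Both summands are flat over \(T\), and the
  decomposition commutes with restriction to fibres. Hence the central
  fibre \(Y\) is the quotient of \(X\) by a nontrivial involution, and
  is normal.

  Since \(\YY\) is smooth along the smooth locus of \(Y\), each Weil
  divisor class \(\mathcal N\) on \(\YY\) restricts to a class \(N\)
  on \(Y\). The sheaf \(\OO_\YY(\mathcal N)\) is reflexive, so it is
  flat over \(T\), and its restriction to \(Y\) is torsion-free and
  embeds in \(\OO_Y(N)\). If \(\mathcal N\) has degree \(d\) on the
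  general fibre, semicontinuity therefore gives
  \begin{equation}\label{eq:semicontinuity}
    h^0(Y,N)\geq h^0(\PP^2,\OO(d)).
  \end{equation}
  When \(d=0\), both \(N\) and \(-N\) have sections, so \(N\sim0\).

  The classes \(K_\YY\) and \(\mathcal W\) have degrees \(-3\) and
  \(4\). Thus \(L=K_Y+W\) satisfies \(K_Y\sim-3L\) and \(W\sim4L\),
  and \eqref{eq:semicontinuity} gives \ref{dfn:pair}(2). The cover
  \(X\to Y\) is defined by a section \(g\) of \(2W\sim8L\), whose
  divisor \(B\) is reduced because \(X\) is normal. Finally,
  \(K_X\sim f^*L\) and \(K_X^2=2\), so \(L\) is \(\QQ\)-Cartier (take
  norms) and ample with \(L^2=1\), and \((Y,\frac12B)\) is lc by
  \ref{pg:covers}(2).
\end{proof}

\pg The smoothing plays no further part. It remains to prove the next
theorem, and then to examine the equation \(w^2=g\) at the singular
points of \(Y\).

\pg[Theorem.]\label{thm:four} {\em For an octic pair, \((Y,L)\) is one
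  of}
\[(\PP^2,\OO(1)),\quad(\PP(1,1,4),\OO(2)),\quad
  (\PP(1,4,25),\OO(10)),\quad(\HP(5),\OO(5)).\]

\section{A ruling on the minimal resolution}\label{sct:ruling}

\pg Fix an octic pair, keep the notation of \ref{pg:minres}, and put
\(H=\pi^*L\). This \(\QQ\)-divisor is nef, has degree zero precisely
on the exceptional curves, and satisfies
\[H^2=1,\qquad K_S\cdot H=-3,\qquad K_S+\Delta\equiv-3H.\]
For \(1\leq m\leq5\) let \(L_m\) be a general member of \(|mL|\).
Since \(H^0(Y,mL)=H^0(S,\lfloor mH\rfloor)\), we can write
\[\pi^*L_m=M_m+Z_m,\]
where the moving part \(M_m\) is a nef integral divisor with
\(h^0(M_m)=h^0(mL)\), and the fixed part \(Z_m\) is an effective
\(\QQ\)-divisor whose non-exceptional coefficients are integers.

The branch curve enters the proof of Theorem \ref{thm:four} only
through the following estimate.

\pg[Lemma.]\label{lma:test} {\em Let \(\Gamma\subset S\) be a
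  non-exceptional smooth rational curve having intersection number
  \(1\) with the reduced exceptional divisor. Then
  \[8H\cdot\Gamma\geq\left\lceil\tfrac83(\Gamma^2+1)\right\rceil.\]
  In particular, \(H\cdot\Gamma\geq3/8\) if \(\Gamma^2=0\), and
  \(H\cdot\Gamma\geq11/4\) if \(\Gamma^2=7\).}
\begin{proof}
  Write \(\pi^*B=B'+\Theta\), with \(B'\) the proper transform and
  \(\Theta\geq0\). By log canonicity the coefficients of the
  exceptional divisor \(\Delta+\frac38\Theta\equiv-K_S-\frac38B'\) are
  at most \(1\). Intersecting with \(\Gamma\) gives
  \(\Gamma^2+2-\frac38B'\cdot\Gamma\leq1\). So the integer
  \(B'\cdot\Gamma\) lies between \(\frac83(\Gamma^2+1)\) and
  \(\pi^*B\cdot\Gamma=8H\cdot\Gamma\).
\end{proof}

\pg[Lemma.]\label{lma:ruling} {\em Unless \((Y,L)=(\PP^2,\OO(1))\),
  there is a morphism \(S\to\PP^1\), with general fibre
  \(F\cong\PP^1\), such that \(M_1\sim2F\) and
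  \[\tfrac38\leq H\cdot F\leq\tfrac12.\]
  Exactly one exceptional curve \(E\) is horizontal. It is a section,
  and every other component of \(Z_1\) is vertical.}
\begin{proof}
  We have \(0\leq M_1^2\leq H\cdot M_1\leq H^2=1\). Suppose that
  \(M_1^2=1\). Then \(H\cdot Z_1=Z_1^2=0\), so \(Z_1=0\) by negative
  definiteness. If \(|M_1|\) were composed with a pencil then, as
  \(h^0(M_1)\geq3\), its numerical class would be divisible by an
  integer \(a\geq2\), which is impossible. So its image is a surface,
  and \(M_1^2=1\) makes it a birational morphism to \(\PP^2\). This
  contracts the same curves as \(\pi\), so \((Y,L)=(\PP^2,\OO(1))\).

  Otherwise \(M_1^2=0\), and \(M_1\) is a sum of \(a\geq2\) general
  fibres \(F\) of a fibration of \(S\) over a curve. Then
  \(0<H\cdot F\leq1/a\). Since \(K_S\cdot F=-(3H+\Delta)\cdot F<0\),
  the curve \(F\) is rational, and
  \(\Delta\cdot F=2-3H\cdot F>0\). So some exceptional curve is
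  horizontal. Let \(E\) be any such curve.

  Because \(-3L_1\) is a canonical divisor of \(Y\), the effective
  divisor
  \[D=\Delta+3M_1+3Z_1\]
  is integral and belongs to \(|-K_S|\). If \(d\) is the coefficient
  of \(E\) in \(D\), adjunction gives
  \[E^2+2\geq D\cdot E\geq dE^2+3M_1\cdot E\geq dE^2+6.\]
  As \(E^2<0\), we get \(d\geq2\). But \(D\cdot F=2\), so \(E\) is a
  section and is the only horizontal component of \(D\). In particular
  \(E\) is unique. Lemma \ref{lma:test} now gives \(H\cdot F\geq3/8\),
  so \(a=2\). The base curve carries a divisor of degree \(2\) with
  three independent sections, so it is \(\PP^1\).
\end{proof}

\section{Reducing to two cases}\label{sct:two_cases}

\pg Assume that \((Y,L)\neq(\PP^2,\OO(1))\), and set
\[\ell=H\cdot F,\qquad p=\pi(E),\qquad\bar F=\pi(F).\]
Note that a moving divisor \(M\) with \(M\cdot F=0\) is a sum of
fibres, so that \(M\sim(h^0(M)-1)F\).

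\pg[Proposition.]\label{prp:two_cases} {\em One of the following
  holds:
  \begin{itemize}
  \item[(i)] \(L\sim2\bar F\) and \(p\notin L_2\);
  \item[(ii)] \(2L\sim5\bar F\) and \(p\notin L_5\).
  \end{itemize}}

We deduce this from a lemma, whose proof takes up
\ref{pg:section}--\ref{pg:equality}.

\pg[Lemma.]\label{lma:key} {\em If \(M_2\cdot F=0\) then
  \(M_5\cdot F\geq2\).}

\begin{proof}[Proof of Proposition \ref{prp:two_cases}]
  We have \(M_m\cdot F\leq m\ell\). If equality holds then
  \(Z_m\cdot F=0\), so \(E\) does not occur in \(\pi^*L_m\), and
  \(p\notin L_m\).

  If \(M_2\cdot F\geq1\), then \(\ell=1/2\) and equality holds for
  \(m=2\). Moreover \(H\cdot Z_1=1-2\ell=0\), so \(Z_1\) is
  exceptional and \(L\sim2\bar F\).

  If \(M_2\cdot F=0\), then \(M_2\sim aF\) with \(a\geq5\), and
  \(a\ell+H\cdot Z_2=2\). Lemma \ref{lma:key} gives
  \(5\ell\geq M_5\cdot F\geq2\). Hence \(\ell=2/5\), \(a=5\), \(Z_2\)
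  is exceptional, and equality holds for \(m=5\).
\end{proof}

\pg[A section of small degree.]\label{pg:section} Suppose, for a
contradiction, that \(M_2\cdot F=0\) and \(M_5\cdot F\leq1\). Each
fibre subtracted from \(M_5\) lowers \(h^0\) by at most \(2\), so
\(h^0(M_5-6F)\geq21-12=9\). Let \(\Gamma\) be a general member of the
moving part of \(|M_5-6F|\). Then
\begin{equation}\label{eq:five}
  5H\equiv\Gamma+6F+\Xi\quad\mbox{with }\Xi\geq0,
  \qquad\mbox{so}\qquad H\cdot\Gamma\leq5-6\ell\leq\tfrac{11}4.
\end{equation}
If \(\Gamma\cdot F=0\), then \(\Gamma\) consists of at least \(8\)
fibres and \(H\cdot\Gamma\geq3\), which is too large. So
\(\Gamma\cdot F=1\). The numerical class of \(\Gamma\) is then
indivisible, so \(|\Gamma|\) is not composed with a pencil, and
\(\Gamma\) is irreducible by Bertini's theorem. Thus \(\Gamma\) is a
section. Restricting \(\OO_S(\Gamma)\) to it shows that
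\[k:=\Gamma^2\geq h^0(\Gamma)-2\geq7.\]
This section is disjoint from \(E\). Indeed, \(M_2\) consists of at
least \(5\) fibres, so \(Z_2\cdot F=2\ell\leq4/5<1\), and the
horizontal part of \(Z_2\) must be \(2\ell E\). Therefore
\(\frac{11}2\geq2H\cdot\Gamma\geq5+\frac34E\cdot\Gamma\), and
\(E\cdot\Gamma=0\).

\pg[The reverse inequality.]\label{pg:reverse} Let \(C_1,\ldots,C_r\)
be the exceptional curves which meet \(\Gamma\). They lie in distinct
fibres and each has \(C_i\cdot\Gamma=1\). We have \(r\geq1\), because
\(\Delta\cdot\Gamma=k+2-3H\cdot\Gamma>0\). In every fibre the
component meeting \(\Gamma\) has multiplicity \(1\), so we can blow
down all the other components to get a morphism
\(\sigma\colon S\to\FF_k\). Since \(\sum\sigma(C_i)\) is a smooth
curve, the divisor
\[K_S+\sum C_i-\sigma^*\Big(K_{\FF_k}+\sum\sigma(C_i)\Big)
  \equiv K_S+\sum C_i+2\Gamma-(k-2+r)F\]
is effective. Intersecting with \(H\) gives
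\[\tfrac38(k-2+r)\leq2H\cdot\Gamma-3\leq\tfrac52,\]
so \(k+r\leq8\). Hence \(k=7\) and \(r=1\), and Lemma \ref{lma:test}
gives \(H\cdot\Gamma\geq11/4\). Comparing with \eqref{eq:five}, we
find that \(H\cdot\Gamma=11/4\), that \(\ell=3/8\), and that \(\Xi\)
is exceptional.

\pg[The case of equality.]\label{pg:equality} Write \(C=C_1\). From
\(K_S+\Delta\equiv-3H\) and \eqref{eq:five} we compute
\[\delta_E=\Delta\cdot F=\tfrac78,\quad
  \delta_C=\Delta\cdot\Gamma=\tfrac34,\quad
  \Xi\cdot F=\tfrac78,\quad\Xi\cdot E=-6,\quad K_S\cdot\Xi=6.\]
Thus \(E\) has coefficient \(7/8\) in \(\Xi\). Each component of
\(\Xi\) contributes nonnegatively to \(K_S\cdot\Xi\), so
\(\frac78K_S\cdot E\leq6\), that is, \(E^2\geq-8\). On the other hand,
\(\sigma(E)\) is the negative section of \(\FF_7\), and its total
transform is not \(E\), because \(H\cdot(\Gamma-7F)=1/8\neq0\). So
\(E^2=-8\), and exactly one of the blow-ups making up \(\sigma\) is
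centred on this section or its proper transforms. Let \(G\subset S\)
be the curve created by that blow-up.

Apart from \(G\), the vertical curves meeting \(E\) are proper
transforms of fibres of \(\FF_7\). These meet \(\Gamma\), so the only
one which can be exceptional is \(C\). By \eqref{eq:neighbours},
\(\nu_E=1\). If \(C\) met \(E\), we would get \(\delta_G=1/4\) and
\(\nu_G\geq7/8\), contrary to \eqref{eq:neighbours}. So \(G\) is the
only exceptional neighbour of \(E\), it lies in the same fibre as
\(C\), and \(\delta_G=1\).

Now \(\Xi\cdot E=-6\) shows that \(G\) has coefficient \(1\) in
\(\Xi\) too. Hence \(K_S\cdot G\leq6-\frac78\cdot6<1\), so \(G^2=-2\),
and exactly one blow-up is centred on \(G\). Let \(P\) be the curve it
creates. The only exceptional curves which can meet \(G\) are \(E\),
\(P\) and \(C\). By \eqref{eq:neighbours}, \(\nu_G=2\), so
\(\delta_P=3/8\) if \(C\) meets \(G\), and \(\delta_P=9/8\) if it does
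not. The first value contradicts
\(2\delta_P\geq\nu_P\geq\delta_G=1\), and the second contradicts log
canonicity. This proves Lemma \ref{lma:key}.\qed

\section{Classification}\label{sct:classification}

\subsection*{The surface \(Y\)}

\pg We finish the proof of Theorem \ref{thm:four} by applying
\ref{pg:rings} in each case of Proposition \ref{prp:two_cases}. A
general fibre \(F\) meets no exceptional curve except \(E\), so
\(\bar F\) can meet the image of another fibre only at \(p\).

\pg[Case (i).] Take \(A=\bar F\), so that \(L\sim2A\) and
\(A^2=1/4\). The images of two general fibres and the curve \(L_2\)
have no common point. They are cut out by sections of degrees
\(1,1,4\), so \(R\) has rank \(1\) over \(Q\). As \(Q\) is normal,
\(R=Q\), and \((Y,L)=(\PP(1,1,4),\OO(2))\).

\pg[Case (ii).] Take \(A=\pi_*Z_1\sim L-2\bar F\). Then
\(2A\sim\bar F\), \(5A\sim L\) and \(A^2=1/25\). By Lemma
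\ref{lma:ruling} the components of \(A\) come from vertical curves, so
\(A\), \(\bar F\) and \(L_5\) have no common point. They are cut out
by sections \(x_1,x_2,x_4\) of degrees \(1,2,25\), and \(R\) has rank
\(2\) over \(Q=\CC[x_1,x_2,x_4]\). Since \(R\) is normal, its
trace-free part is a reflexive graded \(Q\)-module of rank \(1\),
hence free. So
\[R=Q\oplus Qx_3,\qquad x_3^2+h(x_1,x_2,x_4)=0,\]
where \(x_3\) is homogeneous, say of degree \(d\).

We have \(\dim R_{15}=h^0(3L)\geq10\) and \(\dim Q_{15}=8\). Thus
\(\dim Q_{15-d}\geq2\), and \(d\leq13\). The ring \(R/(x_2)\) is a
domain, because \(\bar F\) is a prime divisor. So \(h(x_1,0,x_4)\) is
not a scalar multiple of \(x_1^{2d}\), and it must involve \(x_4\).
This forces \(d=13\), and \(h\) contains the monomial \(x_1x_4\).
Absorbing into \(x_4\) all terms of \(h\) divisible by \(x_1\), and
rescaling \(x_2\), we obtain
\begin{equation}\label{eq:hypersurface}
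  Y=\{x_1x_4+\lambda x_2^{13}+x_3^2=0\}\subset\PP(1,2,13,25),
  \qquad\lambda\in\{0,1\},
\end{equation}
with \(L=\OO(5)\). For \(\lambda=1\) this is \(\HP(5)\). For
\(\lambda=0\), the substitution \((x_1,x_2,x_3,x_4)=(x^2,y,xz,-z^2)\)
identifies \(R\) with the even-degree part of the polynomial ring in
\(x,y,z\) with weights \(1,4,25\), so
\((Y,L)=(\PP(1,4,25),\OO(10))\). This proves Theorem
\ref{thm:four}.\qed

\subsection*{The singularities of \(X\)}

\pg\label{pg:local} Return to the cover \(w^2=g\) of Lemma
\ref{lma:quotient}. As \(B\sim8L\), its degree is the one stated in
Theorem \ref{thm:main}. Over the smooth locus of \(Y\), the cover is
locally a hypersurface, singular exactly where \(B\) is. The surface
\(\PP(1,1,4)\) has one singular point, of type \(\frac14(1,1)\); the
surface \(\HP(5)\) has one, of type \(\frac1{25}(1,4)\), at
\([0:0:0:1]\); and \(\PP(1,4,25)\) has one of each type.

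Near such a point \(\CC^2/\mu_n\), the section \(g\) lifts to a
semi-invariant function \(g(u,v)\), and \(X=\{w^2=g(u,v)\}/\mu_n\). By
\ref{pg:covers}(2) the pair \((\CC^2,\frac12\{g=0\})\) is lc. Blowing
up the origin, we see that {\em \(g(u,v)\) has multiplicity at most
  \(4\).}

\pg[Over \(\frac1{25}(1,4)\).]\label{pg:index5} In the chart
\(x_4=1\) of \eqref{eq:hypersurface}, take \((u,v)=(x_3,x_2)\). The
weights of \(u,v,w,g\) are \(13,2,20,40\). After squaring the
generator of \(\mu_{25}\) they become \(1,4,15,5\) modulo \(25\). The
only monomial \(u^iv^j\) with \(i+j\leq4\) and
\(i+4j\equiv5\pmod{25}\) is \(uv\). So \(\{g=0\}\) has a node, and
each of its branches is preserved by \(\mu_{25}\). Using
semi-invariant equations of the branches as coordinates, we may assume
that \(g=uv\).

Setting \((u,v,w)=(\alpha^2,\beta^2,\alpha\beta)\) presents \(X\) as
the quotient of \(\CC^2\) by \(-1\) and
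\(\operatorname{diag}(\zeta^{13},\zeta^2)\), where \(\zeta\) is a
primitive \(25\)th root of unity. This group is generated by
\(\operatorname{diag}(-\zeta,-\zeta^4)
=\operatorname{diag}(\eta,\eta^{29})\), where \(\eta=-\zeta\) has
order \(50\). So \(X\) has a single point here, of type
\(\frac1{50}(1,29)\).

\pg[Over \(\frac14(1,1)\).] The local class group is \(\ZZ/4\), so
\(4L\) is Cartier, and both \(w\) and \(g\) are \(\mu_4\)-invariant.
If \(g(0,0)\neq0\), the cover is \'etale and we get basket I.

Otherwise \(g(u,v)\) has multiplicity exactly \(4\). Let \(C\) now
denote the \(-4\)-curve of \(S\) over this point. Near \(C\) we have
\[\pi^*B=B'+C,\qquad B'\cdot C=4,\qquad
  \pi^*\left(K_Y+\tfrac12B\right)=K_S+C+\tfrac12B'.\]
Suppose that \(B'\) meets \(C=\{y=0\}\) with multiplicity \(j\) at
\(x=y=0\). The blow-up of \((x,y)\) with weights \((1,j)\) has log
discrepancy \((1+j)-j-j/2\), so \(j\leq2\).

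The double cover \(X'\) of \(S\) branched along \(B'+C\) is, locally,
a partial resolution of \(X\). It extracts one curve \(\bar C\cong C\),
with \(\bar C^2=-2\), and near \(\bar C\) it is singular only over
\(B'\cap C\). Since \(B'\) is reduced, Weierstrass preparation and
completing the square give the following local forms, in which
\(\bar C=\{w=y=0\}\).
\begin{itemize}
\item If \(j=1\), we have the \(A_1\) point \(w^2=xy\). Resolving it
  attaches one \(-2\)-curve to \(\bar C\) and lowers \(\bar C^2\) by
  \(1/2\).
\item If \(j=2\), we have \(w^2=y(x^2+y^t)\) for some \(t\geq1\), a Du
  Val point of type \(D_{t+2}\) (with \(D_3=A_3\)). Resolving it
  attaches to \(\bar C\) a chain of \(t\) curves with two leaves at
  the far end, all of square \(-2\).\footnote{Here is a check on the
    position of \(\bar C\). For \(t\geq2\), blowing up the origin
    creates one curve, which meets \(\bar C\) at an \(A_1\) point. The
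    other chart has the same equation with \(t-2\) in place of \(t\),
    and with the new curve in the role of \(\bar C\). For \(t=0\)
    there are just two \(A_1\) points on \(\bar C\). For \(t=1\), put
    \(a_\pm=2y+x^2\pm2w\). The surface is then \(a_+a_-=x^4\), and
    \(\bar C=\{a_+=a_-=x^2\}\) meets the middle curve of its
    resolution.} The pullback of \(\bar C\) has coefficient \(1\)
  along the chain and \(1/2\) on the leaves, so \(\bar C^2\) drops by
  \(1\).
\end{itemize}
In both cases the drop is \(j/2\). The multiplicities \(j\) add up to
\(4\), so \(\bar C\) becomes a \(-4\)-curve, and the resolution is
minimal. The partitions \(1+1+1+1\), \(2+1+1\) and \(2+2\) give cases
(a), (b) and (c) of Figure \ref{fig:graph}. These are the graphs of
\(\ZZ/2\)-quotients of simple elliptic singularities in case (a), and
of cusps in cases (b) and (c) {\cite[Theorem 9.6]{Kawamata}}. So we
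get basket II, and the proof of Theorem \ref{thm:main} is
complete.\qed

\section{Conclusion}\label{sct:conclusion}

\pg Sections \ref{sct:ruling} and \ref{sct:two_cases} only need
\((Y,\frac38B)\) to be lc. Theorem \ref{thm:four} therefore holds with
this weaker condition in place of \ref{dfn:pair}(3), and without
assuming that \(Y\) can be smoothed.

\pg The equality in \ref{pg:reverse} reflects an actual surface. The
hypersurface
\[\{x_1^2x_4+x_2^{22}+x_3^3=0\}\subset\PP(1,3,22,64),\]
with \(L=\OO(8)\) and \(B=\{x_4=x_1^{64}\}\), satisfies conditions (1)
and (2) of Definition \ref{dfn:pair}, and its curves of weighted
degrees \(3\) and \(22\) have \(L\)-degrees \(3/8\) and \(11/4\).
Condition (3) fails only at \([0:0:0:1]\), where the surface itself is
not lc. The exponents are those of the rational octic with a
\((3,22)\)-cusp discussed in {\cite[Example 1.4]{DS}}; see also
\cite{CU} for degenerations of \(\PP^2\) which are not lc.

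\pg Theorem \ref{thm:main} says which limits are possible. Beyond
their main theorem, Evans, Simonetti and Urz\'ua \cite{ESU} also
discuss the smoothability of these double covers, the sizes of \(t_1\)
and \(t_2\), and the dimensions of the boundary strata. We have not
revisited those questions.

\end{document}
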